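\documentclass[a4paper,10pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\let\leq\leqslant
\let\geq\geqslant

\title{A short proof of Sobolev norm growth for the Schr\"odinger equation
on the torus with a real decaying potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chabert proved that a real smooth potential on the two-dimensional torus can
tend to zero, with all its derivatives, while the Sobolev norms of a solution
to the associated Schr\"odinger equation grow logarithmically. We give a short
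proof which uses only Duhamel's formula and the conservation of the $L^2$ norm.
The potential is a sequence of travelling waves, each of which moves a small
amount of mass from the zero frequency directly to one high frequency. The same
argument yields any prescribed subpolynomial growth rate, with a potential
which is $O(t^{-1+\eps})$ for every $\eps>0$.
\end{abstract}

\section{Introduction}

\subsection{Main result}

We consider, on $\T^2=\R^2/(2\pi\Z)^2$, the linear Schr\"odinger equation
\begin{equation}\label{main}
i\partial_t u=-\Delta u+V(t,x)u,\qquad (t,x)\in[0,+\infty)\times\T^2 .
\end{equation}
Chabert \cite[Theorem 1.1]{Cha} constructed a real smooth potential $V$, such
that $\|\partial_t^mV(t)\|_{H^s}\to0$ as $t\to\infty$ for all $m$ and $s$, and a
smooth solution $u$ which satisfies, for all $s>0$ and all small $\delta>0$,
\[
\|u(t)\|_{H^s}\geq c_{\delta,s}(\log t)^{s(1-\delta)}
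\qquad\text{for large }t .
\]
Our purpose is to prove this result in an elementary way. The logarithm plays
no role in the argument, so we state the theorem for a general rate.

\begin{theorem}\label{result}
Let $f:[0,+\infty)\to[1,+\infty)$ be nondecreasing, with $\log f(t)=o(\log t)$
as $t\to\infty$. There are a real smooth potential $V$ and a smooth solution
$u$ to \eqref{main} on $[0,+\infty)\times\T^2$ with the following properties.
For every $s>0$ there is $c_s>0$ such that
\begin{equation}\label{growth}
\forall t\geq0\qquad \|u(t)\|_{H^s}\geq c_s\,f(t)^s .
\end{equation}
For every integer $m\geq0$, every $s\geq0$ and every $\eps>0$, there is
$C_{m,s,\eps}$ such that
\begin{equation}\label{decay}
\forall t\geq0\qquad
\|\partial_t^mV(t)\|_{H^s}\leq C_{m,s,\eps}\,(1+t)^{-1+\eps}.
\end{equation}
\end{theorem}

The choice $f(t)=\log(e+t)$ gives Chabert's theorem, even with $\delta=0$. The
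bound \eqref{decay} improves on the subpolynomial decay obtained in \cite{Cha}.
Our $V$ and $u$ depend only on $t$ and $x_1$, so the theorem holds on $\T^d$
for every $d\geq1$.

\subsection{Earlier work}

Bourgain \cite{Bou2} proved that if $V$ is real and bounded with all its
derivatives, then smooth solutions to \eqref{main} satisfy
$\|u(t)\|_{H^s}=O(t^\eps)$ for all $s,\eps>0$. The condition
$\log f(t)=o(\log t)$ in Theorem \ref{result} is therefore necessary. This
upper bound was extended to other manifolds and operators by Delort \cite{Del}
and by Maspero and Robert \cite{MR}. It improves when the potential is more
regular: see Wang \cite{Wan} for analytic potentials on the circle, and Wu and
Xue \cite{WX} for Denjoy--Carleman classes.

In the opposite direction, Bourgain \cite{Bou1} obtained logarithmic growth
with a potential which is periodic in time. Growth under random potentials is
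studied in \cite{EKS,HSS}. For potentials which tend to zero, Faou and
Rapha\"el \cite{FR} proved logarithmic growth for the harmonic oscillator on
$\R^2$, and Chabert \cite{Cha} then treated the torus.

The article \cite{Cha} is the closest to ours. Following the strategy of
\cite{CKSTT}, it builds a chain of frequencies in $\Z^2$ with prescribed
orthogonality relations and solves a resonant system along this chain. It then
returns to the full equation by estimating oscillatory integrals and solving
backwards from infinite time. We keep from \cite{Cha} the idea of switching on
one spatial frequency $n$ of the potential at a time, weakly and for a long
time, with time frequency $|n|^2$. None of the steps just listed is needed
here. Our other two ingredients are classical: first-order time-dependent
perturbation theory (the Born approximation), and the gliding hump method, in
which each term of a series is chosen after the earlier ones and dominates all
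the later ones.

The two solutions behave differently in $L^2$. The construction of \cite{Cha}
sends all of the mass to high frequencies, which is more than its main theorem
asserts. Ours moves only a small part of the mass, and this is what makes the
proof short.

\subsection{Idea of the proof}

We start from $u(0)=1$ and keep $\int_0^\infty\|V(t)\|_{L^\infty}\,dt$ small, so
that $u$ stays close to $1$ in $L^2$ for all time. The term $Vu$ in
\eqref{main} then acts almost as the source term $V$, which we are free to
choose. In Section 2, we take for $V$ a sequence of pulses. The $k$-th pulse is
the real part of a free wave of frequency $N_k$, and as a source it would add
exactly $10^{-k}$, up to a phase, to the Fourier coefficient of $u$ at that
frequency.

In Section 3, we check that at least half of this amplitude is present at all
later times. It contributes $\frac12 10^{-k}N_k^s$ to the $H^s$ norm, which is
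large for every $s>0$ if $N_k$ grows faster than exponentially. These estimates
involve the time integral of each pulse but not its duration. We may thus
spread the pulses over intervals so long that all derivatives of $V$ tend to
zero. The resulting rates are computed in Section 4.

\section{Resonant potential and Fourier coefficients}

\subsection{The Cauchy problem}

We use the normalized scalar product
$\langle g,h\rangle=(2\pi)^{-2}\int_{\T^2}g\bar h$, so that $\|1\|_{L^2}=1$, and
the norms
$\|g\|_{H^s}^2=\sum_{n\in\Z^2}(1+|n|^2)^s|\langle g,e^{in\cdot x}\rangle|^2$.
The following lemma is standard.

\begin{lemma}\label{cauchy}
Let $V$ be real and smooth on $[0,+\infty)\times\T^2$. Then \eqref{main} has a
smooth solution with $u(0)=1$, whose restriction to any interval $[0,T]$ is
determined by that of $V$. For all $t\geq0$,
\begin{equation}\label{close}
\|u(t)\|_{L^2}=1,\qquad
\|u(t)-1\|_{L^2}\leq\int_0^t\|V(\tau)\|_{L^\infty}\,d\tau .
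\end{equation}
\end{lemma}

\begin{proof}
Since $e^{it\Delta}1=1$, Duhamel's formula reads
\begin{equation}\label{duhamel}
u(t)=1-i\int_0^te^{i(t-\tau)\Delta}\,V(\tau)u(\tau)\,d\tau .
\end{equation}
For each integer $m\geq 0$, the operator $e^{it\Delta}$ is unitary on $H^m$, and
multiplication by $V(\tau)$ is bounded on $H^m$ uniformly for $\tau\in[0,T]$.
The $j$-th term of the Picard series for \eqref{duhamel} thus has norm at most
$C_{m,T}^j/j!$ in $C([0,T];H^m)$. The sum is a solution which is smooth in $x$,
and hence in $(t,x)$ by the equation. As $V$ is real, every smooth solution
satisfies
$\frac{d}{dt}\|u\|_{L^2}^2=2\operatorname{Im}\langle-\Delta u+Vu,u\rangle=0$.
This gives uniqueness on $[0,T]$ and $\|u(t)\|_{L^2}=1$. The inequality in
\eqref{close} now follows from \eqref{duhamel}.
\end{proof}

\subsection{Explicit form of the potential}

For $k\geq1$, we define times, frequencies and free waves by
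\begin{equation}\label{param}
T_k:=2^{2^k},\qquad N_k:=k!\,\lceil f(T_{k+2})\rceil,\qquad
e_k(t,x):=e^{i(N_kx_1-N_k^2t)} .
\end{equation}
The positive integers $N_k$ are strictly increasing, and $T_{k+1}=T_k^2>2T_k$.
Fix a smooth function $\phi\geq0$ with support in $(1,2)$ and integral $1$, and
set
\begin{equation}\label{potential}
V(t,x):=\sum_{k\geq1}\sigma_k\,r_k(t)\,
\bigl(e_k(t,x)+\overline{e_k(t,x)}\bigr),
\qquad r_k(t):=\frac{10^{-k}}{T_k}\,\phi\Bigl(\frac t{T_k}\Bigr).
\end{equation}
The signs $\sigma_k\in\{-1,1\}$ will be chosen in Lemma \ref{key}. The function
$r_k$ has integral $10^{-k}$ and is supported in $(T_k,2T_k)$. These intervals
are disjoint and tend to infinity, so $V$ is real and smooth, and
\begin{equation}\label{tail}
\int_{T_k}^\infty\|V(t)\|_{L^\infty}\,dt
=2\sum_{j\geq k}10^{-j}=\frac{20}9\,10^{-k}.
\end{equation}
Let $u$ be the solution given by Lemma \ref{cauchy}. Since $V=0$ on $[0,T_1]$,
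\eqref{close} and \eqref{tail} with $k=1$ yield
\begin{equation}\label{small}
\forall t\geq0\qquad\|u(t)-1\|_{L^2}\leq\frac29 .
\end{equation}

\subsection{Equation for the Fourier coefficients}

Set $a_k(t):=\langle u(t),e_k(t)\rangle$. Up to a factor of modulus one, this
is the Fourier coefficient of $u(t)$ at the frequency $(N_k,0)$. Since
$i\partial_te_k=-\Delta e_k$, we have $ia_k'=\langle Vu,e_k\rangle$. Moreover
$\langle V,e_k\rangle=\sigma_kr_k$, because the integers $\pm N_j$ are all
distinct. Writing $u=1+(u-1)$, we obtain
\begin{equation}\label{ode}
ia_k'=\sigma_kr_k+\langle V(u-1),e_k\rangle .
\end{equation}

\section{First-order approximation}

We now show that the first term on the right of \eqref{ode} prevails.

\begin{lemma}\label{key}
The signs $\sigma_k$ can be chosen so that $|a_k(t)|\geq\frac12\,10^{-k}$ for
all $k\geq1$ and all $t\geq T_{k+1}$.
\end{lemma}

\begin{proof}
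On $[0,T_k]$ the potential, and therefore the solution, depends only on
$\sigma_1,\dots,\sigma_{k-1}$. We may thus choose the signs inductively so that
$\sigma_k\operatorname{Re}\bigl(ia_k(T_k)\bigr)\geq0$. For $t\geq T_{k+1}$,
integrating \eqref{ode} gives
\begin{equation}\label{integrated}
ia_k(t)=\bigl[\,ia_k(T_k)+\sigma_k10^{-k}\,\bigr]
+\int_{T_k}^t\langle V(u-1),e_k\rangle\,d\tau .
\end{equation}
By the choice of $\sigma_k$, the term in square brackets has modulus at least
$10^{-k}$. By the Cauchy--Schwarz inequality, \eqref{small} and \eqref{tail},
the integral has modulus at most
\[
\frac29\cdot\frac{20}9\,10^{-k}=\frac{40}{81}\,10^{-k}<\frac12\,10^{-k}.
\qedhere
\]
\end{proof}

\section{Conclusion}

\subsection{Growth rate of the solution}

Let $s>0$ and $t\geq T_2$, and take $k\geq1$ such that $T_{k+1}\leq t<T_{k+2}$.
Since $f$ is nondecreasing, $N_k\geq k!\,f(t)$. Lemma \ref{key} then gives
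\[
\|u(t)\|_{H^s}\geq N_k^s\,|a_k(t)|\geq\frac{(k!)^s}{2\cdot10^k}\,f(t)^s .
\]
The sequence $(k!)^s10^{-k}$ tends to infinity, so its infimum is positive. For
$t\leq T_2$ we have $\|u(t)\|_{H^s}\geq1\geq f(T_2)^{-s}f(t)^s$. This proves
\eqref{growth}.

\subsection{Decay rate of the potential}

Since $\log T_k=2^k\log2$ and $T_{k+2}=T_k^4$, the assumption on $f$ gives
\begin{equation}\label{subpoly}
\log N_k\leq k\log k+\log\bigl(2f(T_k^4)\bigr)=o(\log T_k).
\end{equation}
The potential vanishes outside the intervals $[T_k,2T_k]$, and on such an
interval only the $k$-th term of \eqref{potential} is present. For every
$j\geq0$ we have
\[
|r_k^{(j)}|\leq T_k^{-1}\|\phi^{(j)}\|_{L^\infty},\qquad
\|\partial_t^je_k\|_{H^s}=N_k^{2j}(1+N_k^2)^{s/2}.
\]
By Leibniz's rule and \eqref{subpoly}, it follows that for $t\in[T_k,2T_k]$
\[
\|\partial_t^mV(t)\|_{H^s}\leq C_{m,s}\,T_k^{-1}N_k^{s+2m}
\leq C_{m,s,\eps}\,T_k^{-1+\eps}.
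\]
As $T_k\leq1+t\leq3T_k$ on this interval, we obtain \eqref{decay}. The proof of
Theorem \ref{result} is complete. \qed

\medskip
We end with two remarks which are not needed for the theorem.

\begin{remark}
The right-hand side of \eqref{decay} cannot be replaced by an integrable
function of $t$. Indeed, for a smooth solution with $\|u\|_{L^2}=1$,
differentiating \eqref{main} in $x$ and applying the $L^2$ energy estimate gives
\begin{equation}\label{energy}
\|\nabla u(t)\|_{L^2}\leq\|\nabla u(0)\|_{L^2}
+\int_0^t\|\nabla V(\tau)\|_{L^\infty}\,d\tau .
\end{equation}
Hence $u$ is bounded in $H^1$ whenever $\|V(t)\|_{H^3}$ is integrable.
\end{remark}

\begin{remark}
For a fully explicit potential, one may take $\sigma_k=1$ for all $k$. Whatever
the signs, \eqref{energy} gives $N_k|a_k(T_k)|\leq2\sum_{j<k}10^{-j}N_j$. Since
$N_k/N_{k-l}\geq k!/(k-l)!\geq k\,(l-1)!$ for $1\leq l<k$, we find
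\[
10^k|a_k(T_k)|\leq\frac2k\sum_{l\geq1}\frac{10^l}{(l-1)!}\longrightarrow0
\qquad\text{as }k\to\infty .
\]
Thus \eqref{integrated} yields the bound of Lemma \ref{key} for all large $k$,
which is enough for \eqref{growth}.
\end{remark}

\end{document}
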